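\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mixing on the Invariant Tori of LR and L+R Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider integrable nonholonomic LR and L+R systems in their original time. For the classical Chaplygin sphere with distinct moments of inertia, and for every L+R system on $SO(3)$ without an axial symmetry, we prove that the flow is weakly mixing on a residual set of invariant tori. This confirms a conjecture made by Kozlov in 1985. The same holds for the integrable $n$-dimensional rubber Chaplygin sphere and Veselova problem. For $n\ge4$ these two systems are mixing on a dense set of tori, although they become completely integrable Hamiltonian systems after a time reparametrization.\footnote{AMS Subject Classification 37J60, 37A25, 37J35, 70E18}
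\end{abstract}

\section{Introduction}

This paper is about the motion of integrable nonholonomic systems on their invariant tori, measured in the physical time.

For a Hamiltonian system, the Liouville theorem says that the motion on every regular invariant torus is quasi-periodic. A nonholonomic system is usually integrated by the Euler--Jacobi theorem, or by a time substitution that makes it Hamiltonian (Chaplygin's reducing multiplier). Both methods lead to equations of the form
\begin{equation}\label{flow}
\dot\theta=\frac{\nu}{\Phi(\theta)},\qquad \Phi>0,
\end{equation}
on a $d$-dimensional torus, where $\nu$ is a constant vector (see \cite{AKN, Koz}). The trajectories are straight lines, but the motion along them is not uniform.

Such a flow need not be quasi-periodic. Kolmogorov \cite{Kol} showed that it can be linearized for Diophantine $\nu$, and that this can fail for other nonresonant $\nu$. A necessary condition for a smooth linearization is
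\begin{equation}\label{series}
\sum_{k\ne0}\left|\frac{\hat\Phi(k)}{(k,\nu)}\right|^2<\infty,
\end{equation}
where $\hat\Phi(k)$ are the Fourier coefficients of $\Phi$. Shklover \cite{Sh} gave analytic weakly mixing examples (see also \cite{Fa1, FKW}). For $d=2$ the flow is never mixing \cite{Ka, Koc}, while for $d\ge3$ Fayad \cite{Fa2} constructed analytic mixing examples. In these works $\Phi$ is built for the purpose, or is generic, or has Fourier coefficients with an assumed regular decay. In mechanics $\Phi$ is given, and it varies from torus to torus together with $\nu$.

The main mechanical examples are the LR systems of Veselov and Veselova \cite{VeVe} and the L+R systems of Fedorov (see \cite{Jo}). The second class contains the Chaplygin sphere \cite{Ch}, a balanced ball rolling on a plane, as well as the spherical support \cite{Fe} and its rubber variant \cite{Jo}. Kozlov \cite[Section 3]{Koz} brought the equations of the Chaplygin sphere with zero area integral to the form (\ref{flow}). He conjectured that, unlike the integrable tops, they cannot be linearized on all tori, and that (\ref{series}) fails on some nonresonant ones. Borisov and Mamaev proved that the reduced system is Hamiltonian after a change of time \cite{BM1}, and pointed to unequal periods on resonant tori as an obstacle to a Hamiltonian form in the original time \cite{BM2}. Duistermaat \cite{Du} proved quasi-periodicity in the new time.

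Tori of higher dimension appear in the $n$-dimensional Veselova problem (Fedorov and Jovanovi\'c \cite{FeJo}) and in the rubber Chaplygin sphere (Jovanovi\'c \cite[Theorem 6.3]{Jo}). For a special inertia operator, a change of time turns both into an integrable geodesic flow on $S^{n-1}$. Quasi-periodicity in the original time was proved by Fass\`o, Garc\'ia-Naranjo and Montaldi \cite{FGM} for Veselova tops whose mass tensor has only two distinct eigenvalues.

\paragraph{Outline and results of the paper.}
Section 2 fixes the notation. In Section 3 we study analytic families of flows (\ref{flow}) and show that weak mixing and mixing follow from qualitative conditions on the periodic tori alone (Theorem \ref{general}). Section 4 verifies these conditions for the function $\Phi$ that arises in LR and L+R systems.

In Section 5 we treat the $n$-dimensional rubber Chaplygin sphere and the Veselova problem, for all inertia operators of \cite{FeJo, Jo} with distinct parameters. The motion is quasi-periodic on almost every torus, but it is weakly mixing on a residual set of tori. For $n\ge4$ it is {\it mixing} on a dense set of tori (Theorem \ref{rubber}). We know of no earlier system from mechanics with mixing tori of the form (\ref{flow}).

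In Section 6 we treat all L+R systems on $SO(3)$, for every nonzero value of the angular momentum. Either the problem has an axial symmetry, or the flow is weakly mixing for a residual set of energies (Theorem \ref{three}). This contains Kozlov's conjecture. It also follows that the time substitutions of \cite{BM1, FeJo, Jo} cannot be avoided: in the original time, the reduced systems are not Hamiltonian for any symplectic form on any invariant open set.

\section{Preliminaries}

\paragraph{Time changes of linear flows.}
Let $\T=\R^d/\Lambda$, $d\ge2$, be a torus with Haar probability measure $d\theta$. Its characters are $\chi_k=e^{i(k,\theta)}$, where $k$ runs over the lattice $\Lambda^*=\{k \mid (k,\Lambda)\subset2\pi\Z\}$. We put $\hat\Phi(k)=\int\Phi\chi_{-k}\,d\theta$. Let $\nu\neq0$ and let $\Phi>0$ be real analytic. The flow $\phi_t$ of (\ref{flow}) preserves the probability measure $d\mu=\Phi\,d\theta/\hat\Phi(0)$.

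A {\it resonance} is a nonzero $k\in\Lambda^*$ with $(k,\nu)=0$. We call it {\it active} if $\hat\Phi(k)\ne0$. The torus is {\it periodic} if $s\nu\in\Lambda$ for some $s>0$. With the least such $s$, the period of the trajectory through $\theta$ is
$$
\int_0^s\Phi(\theta+r\nu)\,dr=s\sum_{(k,\nu)=0}\hat\Phi(k)\chi_k(\theta).
$$
So a periodic torus has an active resonance exactly when the period is not constant on it.

The flow is {\it mixing} if $\int (f\circ\phi_t)\,g\,d\mu\to0$ as $t\to+\infty$, for all $f,g\in L^2(\mu)$ with $\int f\,d\mu=0$. It is {\it weakly mixing} if all its eigenfunctions in $L^2(\mu)$ are constant. For weak mixing it is enough that the above convergence holds along one sequence of times. A weakly mixing flow is not isomorphic to a linear flow, even measurably.

If there are no resonances and (\ref{series}) holds, the equation $(\nu,\nabla f)=\Phi/\hat\Phi(0)-1$ has a real solution $f\in L^2$, and $\chi_k(\theta+f(\theta)\nu)$ are eigenfunctions. Hence weak mixing implies that (\ref{series}) fails. If $\nu$ is Diophantine, then $f$ is analytic, and $\theta\mapsto\theta+f(\theta)\nu$ is an analytic conjugacy with a linear flow \cite{Kol}.

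An {\it analytic family} of flows (\ref{flow}) is given by real analytic $\nu(c)$ and $\Phi(\theta,c)$, where $c$ runs over an open set $\CC\subset\R^{d-1}$. It satisfies the {\it twist condition} if the map $c\mapsto[\nu(c)]\in\R P^{d-1}$ is a local diffeomorphism at a dense set of points. By analyticity, this set is then open and of full measure.

\paragraph{Hyperelliptic tori.}
Let $0<e_1<\dots<e_{2d}$ and consider the curve
\begin{equation}\label{curve}
y^2=-uR(u),\qquad R(u)=(u-e_1)\cdots(u-e_{2d}).
\end{equation}
It has a real oval $a_j$ over each {\it band} $[e_{2j-1},e_{2j}]$, $j=1,\dots,d$. We orient $a_j$ by $du/y>0$. If $P$ is a real polynomial and all periods $\oint_{a_j}P\,du/y$ vanish, then $P$ has a zero in each band. Hence for every $k\in\R^d$ there is a unique real polynomial $P_k$ with
$$
\deg P_k\le d-1,\qquad \oint_{a_j}P_k\,\frac{du}{y}=2\pi k_j,\quad j=1,\dots,d.
$$
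For points $(u_j,y_j)\in a_j$, the Abel map $\theta$ is defined by
\begin{equation}\label{abel}
(k,\theta)=\sum_{j=1}^d\int_{(e_{2j-1},0)}^{(u_j,y_j)}P_k\,\frac{du}{y}.
\end{equation}
We have
\begin{equation}\label{volume}
d\theta=\mathrm{const}\cdot\det(u_j^{\,m})\,\frac{du_1}{y_1}\cdots\frac{du_d}{y_d},\qquad m=0,\dots,d-1,
\end{equation}
and this Vandermonde determinant does not vanish. So $\theta:a_1\times\dots\times a_d\to\R^d/2\pi\Z^d$ is a covering. It is bijective on fundamental groups, and therefore a diffeomorphism. It depends analytically on the $e_i$. We shall regard
$$
\Phi_0=\sqrt{u_1u_2\cdots u_d}
$$
as a positive analytic function of $\theta$.

\section{Mixing in Families of Tori}

Consider an analytic family. For $l,m\in\Lambda^*$ put
$$
F_{lm}(t,c)=(l,\nu)\int_\T\Big(\frac{\chi_l}{\Phi}\circ\phi_t\Big)\chi_m\,d\theta .
$$
This is a continuous function of $(t,c)$. The functions $\chi_m/\Phi$ span a dense subspace of $L^2(\mu)$, and those with $m\ne0$ span a dense subspace of the functions with zero mean. Therefore the flow on a nonresonant torus is mixing if all $F_{lm}(t,c)$ tend to zero as $t\to+\infty$. It is weakly mixing if they do so along a common sequence of times.

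For $k\in\Lambda^*\setminus\{0\}$ let
$$
H_k=\{c \mid (k,\nu(c))=0\},\qquad H_k^{act}=\{c\in H_k \mid \hat\Phi(k,c)\ne0\}.
$$
An active resonance makes nearby trajectories move with different mean speeds. The next lemma shows that one such resonance is enough for decay, whatever the other harmonics of $\Phi$ are. Testing on derivatives along the flow and integrating by parts is a known device for time changes (e.g., see \cite{FU}).

\begin{lem}\label{shear}
As $t\to+\infty$, $F_{lm}(t,c)\to0$ uniformly on compact subsets of $H_k^{act}$.
\end{lem}

\noindent{\it Proof.}
Let $c_j\to c_0$ in $H_k^{act}$ and $t_j\to+\infty$. It suffices to show that $F_{lm}(t_j,c_j)\to0$ along a subsequence. Write $\nu_j$ and $\Phi_j$ for the data at $c_j$, and $\phi^j$ for the corresponding time $t_j$ map. Put
$$
S_j(x,\theta)=\int_0^x\Phi_j(\theta+rt_j\nu_j)\,dr .
$$
Then $\phi^j(\theta)=\theta+t_j\sigma_j(\theta)\nu_j$, where $\sigma_j$ is defined by $S_j(\sigma_j(\theta),\theta)=1$. Choose $M$ with $1/M\le\Phi_j\le M$ for all $j$. Then $\partial_xS_j$ and $\sigma_j$ take values in $[1/M,M]$, and
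\begin{equation}\label{grad}
\nabla\sigma_j=-\frac{G_j}{\Phi_j\circ\phi^j},\qquad\text{where}\quad G_j(\theta)=(\nabla_\theta S_j)(\sigma_j(\theta),\theta).
\end{equation}

For $0\le x\le M$, the functions $S_j$ and $\partial_xS_j$ are holomorphic in $\theta$ and uniformly bounded on a fixed complex neighborhood of $\T$. Hence $\sigma_j$ and $G_j$ are bounded in $C^1(\T)$. Passing to a subsequence, we get uniform limits
$$
S_j\to S,\qquad \sigma_j\to\sigma,\qquad G_j\to G=(\nabla_\theta S)(\sigma(\theta),\theta).
$$
Here $S$ is analytic in $\theta$, and $\nabla_\theta S$ is Lipschitz in $x$. Since $(k,\nu_j)=0$, the $k$-th Fourier coefficient of $S(x,\cdot)$ equals $x\hat\Phi(k,c_0)$. Thus $S(x,\cdot)$ is not constant for any $x>0$.

We claim that $G\ne0$ almost everywhere. Fix $\theta_0$ and let $f(\theta)=S(\sigma(\theta_0),\theta)-1$. This analytic function vanishes at $\theta_0$ and is not constant. Since $S(\sigma(\theta),\theta)=1$, we have $|\sigma(\theta)-\sigma(\theta_0)|\le M|f(\theta)|$, and so $|G-\nabla f|\le\mathrm{const}\cdot|f|$. If $f_p$, of degree $p\ge1$, is the first nonzero homogeneous term of the Taylor series of $f$ at $\theta_0$, then
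$$
G(\theta_0+v)=\nabla f_p(v)+O(|v|^p).
$$
It follows that $G(\theta_0+v)\ne0$ for all small $v$ in some open cone. So the zero set of $G$ has no density points, and the claim follows from the Lebesgue density theorem.

From (\ref{grad}) we get
$$
\nabla(\chi_l\circ\phi^j)=i\,l\,(\chi_l\circ\phi^j)-i\,t_j\,(l,\nu_j)\Big(\frac{\chi_l}{\Phi_j}\circ\phi^j\Big)G_j .
$$
Fix $\varepsilon>0$. Take the scalar product with the vector field $\chi_mG_j/(|G_j|^2+\varepsilon)$, which is bounded in $C^1$, and integrate the left side by parts. This gives
$$
(l,\nu_j)\int\Big(\frac{\chi_l}{\Phi_j}\circ\phi^j\Big)\chi_m\,\frac{|G_j|^2}{|G_j|^2+\varepsilon}\,d\theta=O(1/t_j).
$$
Therefore
$$
\limsup_{j\to\infty}|F_{lm}(t_j,c_j)|\le M\,|(l,\nu(c_0))|\int\frac{\varepsilon\,d\theta}{|G|^2+\varepsilon}.
$$
By the claim, the right side tends to zero with $\varepsilon$. \hfill$\Box$

\medskip

To get mixing on a nonresonant torus we pass from one active resonance to another, so that at each large time at least one of them acts. This alternation is the idea of Fayad's example \cite{Fa2} (see also \cite{FK}), which uses frequency vectors of Yoccoz \cite{Yo}. The induction along rational hyperplanes is the one used for Khintchine's singular vectors \cite{Kh}.

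\begin{thm}\label{general}
Consider an analytic family that satisfies the twist condition.
\begin{description}
\item{(i)} For almost all $c$ the flow is analytically conjugate to a linear flow.
\item{(ii)} If every periodic torus has an active resonance, then the flow is weakly mixing for a residual set of $c$.
\item{(iii)} If $d\ge3$ and every periodic torus has two linearly independent active resonances, then every nonempty open subset of $\CC$ contains a continuum of values $c$ for which the flow is mixing.
\end{description}
\end{thm}

\noindent{\it Proof.}
It suffices to work near a point where $[\nu]$ is a local diffeomorphism. There we take for $c$ the ratios of the components of $\nu$ in a basis of $\Lambda$. The periodic tori are then the rational points, and the sets $H_k$ are pieces of rational affine hyperplanes. So the periodic tori are dense in $\CC$ and in every $H_k$, the nonresonant tori form a residual set, and the Diophantine ones have full measure. This proves (i).

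Let $E_j(t,c)=\max_{|l|,|m|\le j}|F_{lm}(t,c)|$. The set of all $c$ such that $E_j(t,c)<1/j$ for some $t>j$ is open. Under the hypothesis of (ii) it contains all periodic tori, by Lemma \ref{shear}. The intersection of these sets over $j$ is residual, and its nonresonant points give weakly mixing flows. This proves (ii).

For (iii) we construct nonzero vectors $k_j\in\Lambda^*$, times $T_j\uparrow\infty$, and nested closed balls $B_j$, with centers on $H_{k_j}$ and radii tending to zero, such that:
\begin{description}
\item{(a)} $E_j(t,c)<1/j$ for $t\ge T_j$ and $c\in B_j\cap H_{k_j}$;
\item{(b)} $E_j(t,c)<1/j$ for $T_j\le t\le T_{j+1}$ and all $c\in B_{j+1}$;
\item{(c)} $k_{j+1}$ is not parallel to $k_j$, and $B_{j+1}\cap H_l=\emptyset$ whenever $0<|l|\le j$ and $l$ is not parallel to $k_j$.
\end{description}
Start with a periodic torus in the given open set, an active resonance $k_1$ of it, and a small ball $B_1$ on which $\hat\Phi(k_1,c)\ne0$. Lemma \ref{shear} gives $T_1$.

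Suppose that $k_j$, $T_j$, $B_j$ satisfy (a). Each of the finitely many hyperplanes $H_l$ in (c) meets $H_{k_j}$ in a nowhere dense subset of $H_{k_j}$. Choose a periodic torus $c'\in H_{k_j}$ in the interior of $B_j$ and outside these hyperplanes. It has an active resonance $k_{j+1}$ that is not parallel to $k_j$. Take a ball $B_{j+1}\subset B_j$ centered at $c'$ that satisfies (c) and on which $\hat\Phi(k_{j+1},c)\neq0$. Lemma \ref{shear} gives $T_{j+1}>T_j+1$ such that (a) holds for $j+1$. The inequality in (b) holds at $c'$, by (a) for $j$. By continuity and the compactness of $[T_j,T_{j+1}]$, it holds on $B_{j+1}$ after we shrink this ball.

Let $c$ be the common point of the balls. A given $l\ne0$ is not parallel to $k_j$ for infinitely many $j$, so $c$ is nonresonant by (c). By (b), all $F_{lm}(t,c)$ tend to zero, and the flow is mixing. Since $\dim H_{k_j}=d-2\ge1$, at each step we can choose two points $c'$ with disjoint balls. This gives a continuum of limit points. \hfill$\Box$

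\medskip

The following consequence of the Liouville theorem will be used to exclude a Hamiltonian form.

\begin{prop}\label{noham}
Let $\mathcal V\subset\R^d$ be open and connected. Let $X$ be a smooth vector field on $\T\times\mathcal V$ given by (\ref{flow}) and $\dot c=0$. Suppose that the nonresonant tori are dense and that the vectors $\nu(c)$ span $\R^d$. If $i_X\varpi=dH$ for a smooth symplectic form $\varpi$ and a smooth function $H$, then the flow on every torus is conjugate to a linear flow.
\end{prop}

\noindent{\it Proof.}
The integral $H$ is constant on the nonresonant tori, hence on all tori. So the restriction $\varpi_c$ of $\varpi$ to a torus is closed and satisfies $i_{\nu(c)}\varpi_c=0$. The average of $\varpi_c$ over $\T$ represents its cohomology class and does not depend on $c$. It annihilates all $\nu(c)$, so it is zero. The form $\varpi_c$ is invariant under the linear flow with velocity $\nu(c)$, so on a nonresonant torus it equals its average. By continuity, all tori are Lagrangian. Then $c_1,\dots,c_d$ are in involution, and the Liouville theorem applies. \hfill$\Box$

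\section{Fourier Coefficients of the Multiplier}

We need to know that certain Fourier coefficients of $\Phi_0$ do not vanish. We find their asymptotics from complex singularities, in the manner of Darboux and Poincar\'e \cite[Chapter VI]{Po}.

\paragraph{A determinant formula.}
Under the substitution $u=z^{-2}$ the bands become $2d$ real slits $\pm\Delta_j$, where $\Delta_j=[e_{2j}^{-1/2},e_{2j-1}^{-1/2}]$. Let $\Omega$ be the Riemann sphere with these slits removed. The function
$$
r(z)=\sqrt{(1-e_1z^2)\cdots(1-e_{2d}z^2)},\qquad r(0)=1,
$$
is single-valued and even on $\Omega$. The formulas $u=z^{-2}$, $y=iz^{-2d-1}r(z)$ map $\Omega$ into the complex curve (\ref{curve}). They map the two banks of either slit $\pm\Delta_j$ onto the oval $a_j$. In this way we regard each slit as a boundary circle of $\Omega$. Consider the forms
$$
\eta_k=-iP_k\frac{du}{y}=2P_k(z^{-2})\frac{z^{2d-2}dz}{r(z)},\qquad
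\zeta_m=\frac{z^{2m-1}dz}{r(z)},\quad m=0,\dots,d-1 .
$$
They are holomorphic on $\Omega$, including $z=\infty$, except that $\zeta_0$ has a simple pole at $z=0$ with residue $1$. Let $w_k=\int_0^z\eta_k$. The periods of $\eta_k$ around the slits are $\pm2\pi ik_j$. So $\re w_k$ is single-valued for all $k\in\R^d$, and $e^{w_k}$ is single-valued for $k\in\Z^d$.

\begin{lem}\label{det}
Let $k\in\Z^d$. For each $j$, let $L_j$ be a loop closely surrounding one of the slits $\pm\Delta_j$. Then $\hat\Phi_0(k)\ne0$ if and only if the matrix
\begin{equation}\label{matrix}
\Big(\oint_{L_j}e^{w_k}\zeta_m\Big),\qquad j=1,\dots,d,\quad m=0,\dots,d-1,
\end{equation}
is nondegenerate. The rows given by $\Delta_j$ and by $-\Delta_j$ are proportional.
\end{lem}

\noindent{\it Proof.}
By (\ref{abel}), (\ref{volume}) and the multilinearity of the determinant,
$$
\hat\Phi_0(k)=\mathrm{const}\cdot\det\left(\oint_{a_j}u^{d-1-m}\sqrt u\;e^{-i\int P_kdu/y}\,\frac{du}{y}\right).
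$$
On the banks of $\pm\Delta_j$ we have $\sqrt u=\pm1/z$, so $u^{d-1-m}\sqrt u\,du/y=\pm2i\zeta_m$. The exponential equals $e^{w_k}$ up to a nonzero constant factor. Thus each row of this determinant is a nonzero multiple of the corresponding row of (\ref{matrix}). \hfill$\Box$

\paragraph{Choice of the loops.}
Let $\kappa\in\R^d$ be such that $P_\kappa$ has no zeros on the bands. The function $\psi=\re w_\kappa$ is harmonic on $\Omega$, odd, and invariant under complex conjugation. On each boundary circle it is constant and $d\psi\ne0$. So each slit is a local maximum or a local minimum of $\psi$. Exactly one of $\pm\Delta_j$ is a maximum, and we call it the $j$-th {\it peak}.

The level curves just below a peak are regular closed curves around it. Let $Z_j$ be the maximal open annulus of regular closed level curves that starts at the $j$-th peak. The lower boundary of $Z_j$ contains a critical point of $\psi$. Indeed, otherwise the gradient flow would either extend the annulus or carry it onto another slit, and the latter is impossible because $\Omega$ is not an annulus. If $\psi_j$ is the critical value, then $Z_j$ is a connected component of $\{\psi>\psi_j\}$.

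Near a critical point at this level, the set $\{\psi>\psi_j\}$ consists of sectors. The lower boundary of $Z_j$ passes through the point once for each sector that lies in $Z_j$. We take $L_j$ around the peak and move it down to this boundary. Away from the critical points we push it slightly further, into the set $\{\psi<\psi_j\}$.

\begin{prop}\label{four1}
Let $q=2d-1$, and define $\kappa\in\R^d$ by $P_\kappa\equiv q/2$. For every $L>0$ there is $N_0$ such that $\hat\Phi_0(k)\ne0$ whenever $k\in\Z^d$ and $|k-N\kappa|\le L$ for some real $N\ge N_0$.
\end{prop}

\noindent{\it Proof.}
We have $\eta_\kappa=qz^{q-1}dz/r$. So the only critical point of $\psi$ is $z=0$, and all $\psi_j$ are zero. Near this point choose a coordinate $x=z+O(z^3)$, real for real $z$, with $w_\kappa=x^q$. The set $\{\psi>0\}$ has $q$ sectors, bisected by the rays $\arg x=2\pi l/q$, $l\in\Z/q\Z$.

The $d$ annuli $Z_j$ are disjoint and invariant under conjugation, and each of them contains a sector. The involution $l\mapsto-l$ of $\Z/q\Z$ has exactly $d$ orbits. Therefore $Z_j$ contains precisely the sectors $\pm l_j$, where $l_1,\dots,l_d$ is a permutation of $0,\dots,d-1$.

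Thus $L_j$ can be deformed in $\Omega\setminus\{0\}$ into a union of fixed arcs on which $\psi\le-\delta<0$, and one Hankel contour for each $l\in\{l_j,-l_j\}$. Up to an orientation common to the whole loop, this contour comes in along $\arg x=(2l-1)\pi/q$, crosses the sector along $|x|=N^{-1/q}$, and leaves along $\arg x=(2l+1)\pi/q$.

Write $w_k=Nw_\kappa+w_{k-N\kappa}$. The real part of the last term is bounded on $\Omega$, uniformly for $|k-N\kappa|\le L$. So the arcs contribute $O(e^{-\delta N})$. Near the origin we have, with the same uniformity,
$$
e^{w_k}\zeta_m=e^{Nx^q}x^{2m-1}(1+O(x))\,dx .
$$
Substitute $Nx^q$ as the new variable and use Hankel's formula for $1/\Gamma$. The $l$-th contour contributes
$$
N^{-2m/q}\left(\frac{2\pi i\,e^{4\pi ilm/q}}{q\,\Gamma(1-2m/q)}+O(N^{-1/q})\right).
$$
Since $0\le2m<q$, the Gamma factor is finite and nonzero. After we multiply its rows and columns by nonzero factors, the matrix (\ref{matrix}) therefore converges to
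$$
\big(\cos(4\pi l_jm/q)\big)_{j,m}.
$$
Now $\cos m\alpha$ is a polynomial of degree $m$ in $\cos\alpha$, and the numbers $\cos(4\pi l/q)$, $l=0,\dots,d-1$, are distinct because $q$ is odd. So the determinant of the limit is a nonzero multiple of a nonzero Vandermonde determinant. \hfill$\Box$

\begin{prop}\label{four2}
Let $d=2$ and $e_4<1$. If $k\in\Z^2\setminus\{0\}$ and $P_k(1)=0$, then $\hat\Phi_0(Nk)\ne0$ for all large integers $N$.
\end{prop}

\noindent{\it Proof.}
Changing the sign of $k$ if necessary, we have $\eta_k=\alpha(1-z^2)dz/r$ with $\alpha>0$. Take $\kappa=k$. The critical points of $\psi$ are the simple saddles $z=\pm1$, and the slits lie in $|z|>1$. Along the real axis, $\psi$ decreases from $-\Delta_2$ to $-1$ and increases from $-1$ to $1$. In particular, $-\Delta_2$ is a peak. The imaginary axis, together with $\infty$, is a regular closed level curve $\psi=0$, and $\psi<0$ just to the left of it.

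We take $L_2$ around $-\Delta_2$. By Lemma \ref{det}, we may replace the first row by the sum of the rows given by $\Delta_1$ and $\Delta_2$. This is an integral over one loop around both slits. Move the loop across the pole $z=0$ to a level curve $\psi=-\delta$ just to the left of the imaginary axis. The first row of the matrix for $Nk$ becomes
\begin{equation}\label{row1}
\pm2\pi i\,(1,0)+O(e^{-\delta N}).
\end{equation}

Each level curve in $Z_2$ separates one slit from the other three, while the imaginary axis has two slits on each side. Hence $Z_2$ lies in the left half-plane and ends at the saddle $z=-1$. The right sector at this saddle is joined to $z=0$ by the segment $(-1,0]$, on which $\psi>\psi(-1)$. So this sector is not in $Z_2$, and $L_2$ passes through the saddle exactly once. At the saddle we have $\zeta_1=\zeta_0\ne0$. By the saddle point method, the second row is
\begin{equation}\label{row2}
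\mathrm{const}\cdot N^{-1/2}e^{Nw_k(-1)}\big((1,1)+o(1)\big),
\end{equation}
with a nonzero constant. The rows (\ref{row1}) and (\ref{row2}) are independent for large $N$. \hfill$\Box$

\section{Rubber Chaplygin Sphere}

Consider a balanced ball in $\R^n$, $n\ge3$, of mass $m$ and radius $\rho$, which rolls on a hyperplane without slipping or twisting. As in \cite{Jo}, let the inertia operator be
\begin{equation}\label{inertia}
I(X\wedge Y)=AX\wedge AY-m\rho^2X\wedge Y,
\end{equation}
where $A$ is a positive diagonal matrix. We assume that its eigenvalues are distinct. For $n=3$ this covers every ball with three distinct principal moments of inertia. For $m\rho^2=0$ we get the Veselova problem of \cite{FeJo}.

Let $\gamma$ be the vertical unit vector in the frame of the ball, and let $a=(A\gamma,\gamma)$. The reduced equations on $T^*S^{n-1}=\{|\gamma|=1,\ (\gamma,p)=0\}$ are (see \cite[Section 6]{Jo})
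\begin{equation}\label{rub}
p=aA\dot\gamma-(A\gamma,\dot\gamma)A\gamma,\qquad \dot p=-(p,\dot\gamma)\gamma .
\end{equation}
The energy is $\frac12(p,\dot\gamma)$. Its positive levels differ only by a constant scaling of time, so we fix $(p,\dot\gamma)=1$.

\paragraph{Invariant tori.}
We use the relation with the Neumann system found in \cite{VeVe, FeJo} and the classical description of its tori (see \cite{Mu}). We include the derivation because we need the exact form of the time factor. Put $d=n-1$ and $B=A^{-1}$. Let $b_1<\dots<b_n$ be the eigenvalues of $B$, and let $\beta(\lambda)=\prod_i(\lambda-b_i)$.

Differentiate the relation $Bp=a\dot\gamma-\frac12\dot a\gamma$. In the new time defined by $dt=\sqrt a\,d\tau$, with $'=d/d\tau$, we get the Neumann equation
$$
\gamma''=-B\gamma+\tfrac12\ddot a\,\gamma .
$$
Put $Q(x,y)=((\lambda-B)^{-1}x,y)$ and define polynomials in $\lambda$ by
$$
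U=\beta\,Q(\gamma,\gamma),\qquad V=\beta\,Q(\gamma,\gamma'),\qquad W=\beta\,(1+Q(\gamma',\gamma')).
$$
Here $U$ and $W$ are monic of degrees $d$ and $d+1$, and $\deg V\le d-1$. With $\epsilon=\frac12\ddot a-\lambda$ we have $U'=2V$, $V'=W+\epsilon U$ and $W'=2\epsilon V$. Hence $\mathcal F=(UW-V^2)/\beta^2$ is an integral. It has at most simple poles at the $b_i$, and $\mathcal F(0)=a((p,\dot\gamma)-1)=0$. Thus
\begin{equation}\label{UVW}
UW-V^2=\lambda R(\lambda),\qquad R(\lambda)=\beta(\lambda)(\lambda-c_1)\cdots(\lambda-c_{d-1}),
\end{equation}
where the $c_j$ are integrals.

The roots $u_1\le\dots\le u_d$ of $U$ are the sphero-conical coordinates of $\gamma$. They are the eigenvalues of the compression $B_\gamma$ of $B$ to $\gamma^\perp$, and $b_j\le u_j\le b_{j+1}$. Evaluating $U$ and $\partial\mathcal F/\partial\lambda$ at $\lambda=0$, and projecting $Bp$ to $\gamma^\perp$, we obtain
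\begin{equation}\label{relations}
u_1\cdots u_d=a\det B,\qquad c_1\cdots c_{d-1}=|p|^2\det B,\qquad \gamma'=B_\gamma p/\sqrt a .
\end{equation}

Let $y_j=V(u_j)$, so that $y_j^2=-u_jR(u_j)$. On the dense set where all $\gamma_i$ and all $y_j$ are nonzero, we have $R(u_j)<0$, while the signs of $\beta(u_j)$ alternate. Therefore the $c_j$ are real and can be numbered so that $u_j\le c_j\le u_{j+1}$. By continuity this holds everywhere. If $R$ has simple roots $e_1<\dots<e_{2d}$, it follows that
\begin{equation}\label{order}
e_1=b_1,\qquad \{e_{2j},e_{2j+1}\}=\{b_{j+1},c_j\},\qquad e_{2d}=b_n,
\end{equation}
and that $(u_j,y_j)\in a_j$. Let $\CC\subset\R^{d-1}$ be the nonempty open set of all $c$ for which (\ref{order}) defines a strictly increasing sequence. Let $M_c$ be the level set of the integrals $c_j$.

\begin{lem}\label{cover}
For $c\in\CC$, the map $M_c\to a_1\times\dots\times a_d$ is a finite analytic covering, depending analytically on $c$. Its fibers are the orbits of the sign changes $(\gamma_i,p_i)\mapsto\pm(\gamma_i,p_i)$. The involution $(\gamma,p)\mapsto(-\gamma,-p)$ preserves each component of $M_c$.
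\end{lem}

\noindent{\it Proof.}
Points $(u_j,y_j)\in a_j$ determine $U$, then $V$ by interpolation, and then $W$ by (\ref{UVW}). Consider the residue at $\lambda=b_i$ of the matrix
$$
\frac1\beta\begin{pmatrix}U&V\\V&W\end{pmatrix}.
$$
Its determinant is zero. Its upper left entry is positive on a dense set, so the residue is positive semidefinite. It is not the zero matrix, because $b_i$ is a simple root of $R$. So it is the tensor square of a nonzero vector $(\gamma_i,\gamma_i')$, which is unique up to sign and locally analytic. Since $U$ is monic of degree $d$ and $\deg V<d$, we get $|\gamma|=1$ and $(\gamma,\gamma')=0$. This proves the first two statements.

We have $\gamma_i^2=\mathrm{const}\cdot\prod_j(b_i-u_j)$. When $(u_j,y_j)$ goes once around $a_j$, the function $\gamma_i$ therefore changes sign exactly when $b_i$ is an end of the $j$-th band. Going once around every oval changes all the signs. \hfill$\Box$

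\medskip

The sets $M_c$, $c\in\CC$, fill the complement of the zero set of the discriminant of $R$. This is an open dense subset of full measure in the energy level. Each component of $M_c$ is a torus $\R^d/\Lambda$, where $\Lambda$ has finite index in $2\pi\Z^d$. The sign changes conjugate the flows on different components.

From $U'=2V$ we get
\begin{equation}\label{dubrovin}
u_j'=-\frac{2y_j}{\prod_{i\ne j}(u_j-u_i)} .
\end{equation}
By (\ref{abel}), (\ref{relations}) and the Lagrange interpolation formula, the flow on $M_c$ is
\begin{equation}\label{rubflow}
\dot\theta=-2\sqrt{\det B}\,\frac{\nu}{\Phi_0(\theta)},\qquad (k,\nu)=\text{the coefficient of $u^{d-1}$ in $P_k$}.
\end{equation}
So, locally in $c$, we have an analytic family. We check the twist condition by counting zeros, as is usual in finite-gap theory (cf.\ \cite{BK}).

\begin{lem}\label{twist}
The map $c\mapsto[\nu(c)]$ is a local diffeomorphism on $\CC$.
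\end{lem}

\noindent{\it Proof.}
Fix $k\in\R^d$, and represent the ovals by fixed loops around the bands in the $u$-plane. The periods of $P_k\,du/y$ do not depend on $c_i$. Differentiating them, we see that the form
$$
\frac{\tilde P\,du}{(u-c_i)y},\qquad \tilde P=(u-c_i)\frac{\partial P_k}{\partial c_i}+\frac12P_k,
$$
has zero integrals over these loops.

Suppose that $(k,\partial\nu/\partial c_i)=0$. Then $\deg\tilde P\le d-1$. By Cauchy's theorem in the plane cut along the bands and along $(-\infty,0]$, the integral of the form over $(-\infty,0)$ also vanishes. So $\tilde P$ has a negative zero, and a zero in each of the $d-1$ bands that do not end at $c_i$. Hence $\tilde P=0$, and $P_k(c_i)=0$.

It follows that the linear function $k\mapsto(k,\partial\nu/\partial c_i)$ is a nonzero multiple of $k\mapsto P_k(c_i)$. A polynomial of degree at most $d-1$ is determined by its coefficient of $u^{d-1}$ and its values at $c_1,\dots,c_{d-1}$. Thus $\nu,\partial\nu/\partial c_1,\dots,\partial\nu/\partial c_{d-1}$ are linearly independent. \hfill$\Box$

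\begin{thm}\label{rubber}
Consider the reduced rubber Chaplygin sphere or Veselova problem (\ref{rub}) in the original time, where $n\ge3$ and $A$ has distinct eigenvalues.
\begin{description}
\item{(i)} For almost all $c\in\CC$, the flow on the tori of $M_c$ is analytically conjugate to a linear flow.
\item{(ii)} On every periodic torus of $M_c$, $c\in\CC$, the period is not constant. For a residual set of $c\in\CC$, the flow on the tori of $M_c$ is weakly mixing.
\item{(iii)} If $n\ge4$, every nonempty open subset of $\CC$ contains a continuum of values $c$ for which the flow on the tori of $M_c$ is mixing.
\item{(iv)} The system is not Hamiltonian with respect to any smooth symplectic form on any nonempty invariant open subset of $T^*S^{n-1}$.
\end{description}
\end{thm}

\noindent{\it Proof.}
On a periodic torus, $\Z^d\cap\nu^\perp$ is a lattice of rank $d-1$ in the hyperplane $\nu^\perp$. Let $l_1,\dots,l_{d-1}$ be a basis of it. The vector $\kappa$ of Proposition \ref{four1} lies in $\nu^\perp$, by (\ref{rubflow}). So for every $N$ there is a point $k$ of this lattice whose distance from $N\kappa$ is bounded independently of $N$. For large $N$, Proposition \ref{four1} shows that
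$$
k,\quad k+l_1,\quad\dots,\quad k+l_{d-1}
$$
are active resonances. They span $\nu^\perp$, which has dimension $n-2$. Now (i), (ii) and (iii) follow from Lemma \ref{twist} and Theorem \ref{general}.

A nonempty invariant open set meets a nonresonant torus. All trajectories on this torus are dense in it, so the set contains the torus. It then contains a neighborhood $\T\times\mathcal V$, parametrized by $c$ and the energy. By Lemma \ref{twist}, Proposition \ref{noham} applies to this neighborhood. Since it contains weakly mixing tori, we get (iv). \hfill$\Box$

\section{Chaplygin Sphere and Spherical Support}

Identify $so(3)$ with $\R^3$. An L+R system on $SO(3)$ is given by
\begin{equation}\label{LR}
\frac{d}{dt}(\mathcal B\omega)=\mathcal B\omega\times\omega,\qquad \dot g=g\cdot\omega,\qquad \mathcal B=I+g^{-1}\Pi^0g .
\end{equation}
Here $I$ and $\Pi^0$ are constant symmetric operators such that $\mathcal B$ is positive definite for all $g$. The Chaplygin sphere corresponds to $\Pi^0=m\rho^2(1-\Gamma\otimes\Gamma)$, where $\Gamma$ is the vertical unit vector in space. Other choices of $\Pi^0$ give the spherical support and the rubber spherical support \cite[Section 5]{Jo}.

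The system has a smooth invariant measure. It preserves the momentum $\K=g\mathcal B\omega$ and the doubled energy $h=(\mathcal B\omega,\omega)$ (see \cite[Section 2]{Jo}). Fixing $\K\ne0$, we get a flow on $SO(3)$ with invariant energy levels $\mathcal M_h$. We assume that there is {\it no axial symmetry}, that is,
\begin{equation}\label{nosym}
\begin{array}{l}
I\ \text{has distinct eigenvalues}\ I_1<I_2<I_3,\ \text{and}\\[2pt]
\Pi^0\ \text{is not a linear combination of}\ 1\ \text{and}\ \K\otimes\K .
\end{array}
\end{equation}
For the Chaplygin sphere, the second condition says that $\K$ is not vertical.

\paragraph{Invariant tori.}
We shall identify $\mathcal M_h$ with a level set $M_c$ of Section 5 for $n=3$. This is a form of Chaplygin's transformation \cite{Ch}, which was extended to the spherical support by Borisov, Kilin and Mamaev \cite{BKM}. The relation between the tori of the Chaplygin and Veselova problems is due to Fedorov (see \cite[Section 5]{Jo2}). Let
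$$
S^0=\frac1h\,\K\otimes\K-\Pi^0,\qquad S=g^{-1}S^0g,\qquad \mathbf k=g^{-1}\K .
$$
Then $I-S=\mathcal B-\mathbf k\otimes\mathbf k/h$. Hence
\begin{equation}\label{level}
\mathcal M_h=\{g \mid \det(I-S)=0\},\qquad \ker(I-S)=\R\omega\quad\text{on }\mathcal M_h .
\end{equation}

Let $s_1\le s_2\le s_3$ be the eigenvalues of $S^0$. Since $\mathcal B>0$ for all $g$, the eigenvalues of $-\Pi^0$ are less than $I_1$. By interlacing, $s_2<I_1$. A number $s\ge I_1$ is an eigenvalue of $S^0$ exactly when $h$ equals
$$
h(s)=(\K,(\Pi^0+s)^{-1}\K).
$$
This function is strictly decreasing. The values of $h$ on $SO(3)$ lie in $[h(I_3),h(I_1)]$, because $I_1\le I\le I_3$.

The equality $s_1=s_2$ holds for only finitely many $h$. Indeed, the common value $s$ is an eigenvalue of $-\Pi^0$, by interlacing. If the same $s$ occurred for two values of $h$, then $\K\otimes\K/h-(\Pi^0+s)$ would have rank at most one for both. The $2\times2$ minors, in an orthonormal basis with first vector along $\K$, would then show that $\Pi^0+s$ is a multiple of $\K\otimes\K$. This contradicts (\ref{nosym}).

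Let $\mathcal H$ be the interval $(h(I_3),h(I_1))$ with these values and $h(I_2)$ removed. For $h\in\mathcal H$ put
$$
B=(I-s_2)(I-s_1)^{-1},\qquad c=\frac{s_3-s_2}{s_3-s_1}.
$$
The eigenvalues of $B$ satisfy $0<b_1<b_2<b_3<1$, and $c\in(b_1,b_3)\setminus\{b_2\}=\CC$. In particular, $e_4=b_3<1$.

Let $F_1,F_2,F_3$ be a positively oriented orthonormal eigenbasis of $S^0$, chosen locally analytically in $h$ and $\K$. Put
$$
f_i=g^{-1}F_i,\qquad \omega_i=(\omega,f_i),\qquad K_i=(\K,F_i).
$$
We have $K_3\ne0$, since $s_3$ is not an eigenvalue of $-\Pi^0$. Also $\omega_3\ne0$ on $\mathcal M_h$, since $(S\omega,\omega)=(I\omega,\omega)>s_2|\omega|^2$.

\begin{prop}\label{transform}
For $h\in\mathcal H$, the formulas $\gamma=f_1$, $p=\sqrt{c/\det B}\,f_2$ identify $\mathcal M_h$ with the level set $M_c$ for $A=B^{-1}$. The flow (\ref{LR}) takes the form $\dot\theta=\nu/\Phi$, where
\begin{equation}\label{Phi3}
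(k,\nu)=P_k(1),\qquad
\Phi=\frac{\Phi_0}{\alpha h}\Big(K_3+K_1\frac{\omega_1}{\omega_3}+K_2\frac{\omega_2}{\omega_3}\Big),\qquad
\alpha=\frac{2(s_3-s_2)}{(s_2-s_1)\sqrt c}.
\end{equation}
On each component of $\mathcal M_h$ we have $\hat\Phi(k)=K_3\hat\Phi_0(k)/(\alpha h)$ for all $k\in\Z^2$.
\end{prop}

\noindent{\it Proof.}
For $x\in\R^3$ put $\xi=(I-s_1)x$, so that $x=(1-B)\xi/(s_2-s_1)$. The equation $Ix=Sx$ reads
$$
\xi=\frac{S-s_1}{s_2-s_1}\,(1-B)\,\xi .
$$
The first factor has the eigenvalues $0$, $1$, $1/(1-c)$ on $f_1,f_2,f_3$. So the equation is equivalent to
\begin{equation}\label{xi}
\xi\perp\gamma,\qquad B_\gamma\xi=c\,(\xi,f_3)f_3 .
\end{equation}
It has a nonzero solution if and only if $c(B_\gamma^{-1}f_3,f_3)=1$, that is, $c(Bf_2,f_2)=\det B_\gamma=u_1u_2$. By (\ref{relations}), $M_c$ is given by $(Bp,p)=a$ and $|p|^2=c/\det B$. For our $\gamma$ and $p$ this is the same condition, which proves the first statement.

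Now take $x=\omega$. Then $(\xi,f_3)=(s_3-s_1)\omega_3$. By (\ref{xi}), the projection of $\omega$ to $\gamma^\perp$ is
$$
\frac{s_3-s_2}{s_2-s_1}\,\omega_3\,(B_\gamma^{-1}-1)f_3 .
$$
In the plane $\gamma^\perp$ we have $\gamma\times B_\gamma^{-1}v=B_\gamma(\gamma\times v)/\Phi_0^2$. The Neumann velocity in (\ref{relations}) is $\gamma'=\sqrt c\,B_\gamma f_2/\Phi_0$. So the Poisson equation for the flow (\ref{LR}) gives
$$
\dot\gamma=\gamma\times\omega=\frac{s_3-s_2}{s_2-s_1}\,\omega_3\Big(1-\frac{B_\gamma}{\Phi_0^2}\Big)f_2
=\frac{\alpha\omega_3}{2\Phi_0}\,(u_1u_2B_\gamma^{-1}-1)\,\gamma' .
$$
At a generic point, the gradient of $u_j$ on the sphere is parallel to $(B-u_j)^{-1}\gamma$, which is an eigenvector of $B_\gamma$ with eigenvalue $u_j$. Hence, by (\ref{dubrovin}),
$$
\frac{\dot u_1}{y_1}=\frac{\alpha\omega_3}{\Phi_0}\,\frac{1-u_2}{u_1-u_2},\qquad
\frac{\dot u_2}{y_2}=\frac{\alpha\omega_3}{\Phi_0}\,\frac{1-u_1}{u_2-u_1}.
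$$
By Lagrange interpolation and continuity, $(k,\dot\theta)=\alpha\omega_3P_k(1)/\Phi_0$ everywhere. Together with $h=K_1\omega_1+K_2\omega_2+K_3\omega_3$, this gives (\ref{Phi3}).

Finally, the involution $(\gamma,p)\mapsto(-\gamma,-p)$ sends $(f_1,f_2,f_3)$ to $(-f_1,-f_2,f_3)$. It does not change $S$, so by (\ref{level}) it does not change the line $\R\omega$. Thus $\omega_1/\omega_3$ and $\omega_2/\omega_3$ are odd under it. By Lemma \ref{cover}, it acts on each component as a translation by a vector of $2\pi\Z^2$. So $\Phi_0$ and the characters $\chi_k$, $k\in\Z^2$, are even, and the last two terms of $\Phi$ do not contribute to $\hat\Phi(k)$. \hfill$\Box$

\medskip

The function $\Phi=\Phi_0/(\alpha\omega_3)$ has no zeros. On a component where it is negative, we change the signs of both $\Phi$ and $\nu$. So the components of $\mathcal M_h$ form, locally in $h$, analytic families.

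\begin{thm}\label{three}
Consider an L+R system (\ref{LR}) on $SO(3)$ in the original time, with a momentum $\K\ne0$ such that (\ref{nosym}) holds.
\begin{description}
\item{(i)} For almost all $h\in\mathcal H$, the flow on the tori of $\mathcal M_h$ is analytically conjugate to a linear flow.
\item{(ii)} On every periodic torus of $\mathcal M_h$, $h\in\mathcal H$, the period is not constant. For a residual set of $h\in\mathcal H$, the flow on the tori of $\mathcal M_h$ is weakly mixing. These tori are nonresonant, and the series (\ref{series}) diverges on them.
\item{(iii)} Consider the reduced Chaplygin sphere with distinct moments of inertia, in the variables $(\mathbf k,g^{-1}\Gamma)$, on any four-dimensional level of the area integral $(\K,\Gamma)$. It is not Hamiltonian with respect to any smooth symplectic form on any nonempty invariant open subset of that level.
\end{description}
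\end{thm}

\noindent{\it Proof.}
A periodic torus has a resonance $k\in\Z^2$, and $P_k(1)=0$. By Propositions \ref{four2} and \ref{transform}, all large multiples of $k$ are active. So (i) and (ii) follow from Theorem \ref{general}, once we verify the twist condition.

The line $\nu^\perp$ is spanned by the vector of periods of $(1-u)du/y$. The substitution $u=(\lambda-s_2)/(\lambda-s_1)$ shows that this vector is proportional to $(J_1,J_2)$, where
$$
J_j=\int_{\lambda_{2j-1}}^{\lambda_{2j}}\frac{d\lambda}{\sqrt{|\det(\lambda-I)\det(\lambda-S^0)|}}
$$
and $\lambda_1<\dots<\lambda_4$ are the numbers $I_1,I_2,I_3,s_3$. These integrals are analytic in $h$ on each of the intervals $(h(I_3),h(I_2))$ and $(h(I_2),h(I_1))$, including the points where $s_1=s_2$.

By Cauchy's theorem, $J_1-J_2$ equals the same integral taken over $[s_1,s_2]$. So this difference is positive, and it stays bounded as $h\to h(I_2)$. In this limit $\lambda_2$ and $\lambda_3$ merge, and $J_2\to\infty$. Thus $J_1/J_2$ is greater than $1$ and tends to $1$. It is therefore nonconstant on both intervals, which gives the twist condition.

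For nonvertical $\K$, the map $g\mapsto(\mathbf k,g^{-1}\Gamma)$ identifies $SO(3)$ with a level set of $|\mathbf k|$ in the manifold of (iii). So an open dense part of this manifold is fibered by our tori, with parameters $|\K|$ and $h$. Now (iii) follows from (ii) and Proposition \ref{noham}, as in the proof of Theorem \ref{rubber}. \hfill$\Box$

\begin{remark}{\rm
Condition (\ref{nosym}) is also necessary for (ii). If it fails, the flow on $SO(3)$ commutes with a free circle action that preserves the energy. This is the rotation about a symmetry axis of $I$, or about $\K$. On a regular torus the equations then take the form $\dot x=v_1(x)$, $\dot y=v_2(x)$. Because of the invariant measure, $v_1$ is either identically zero or has no zeros. In both cases every motion on the torus is periodic or quasi-periodic.}
\end{remark}

\paragraph{Remarks on the scope of the results.}
\begin{description}
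\item{$\bullet$} The bound $n\ge4$ in Theorem \ref{rubber}(iii) is sharp, and weak mixing cannot be replaced by mixing in Theorem \ref{three}, since analytic flows (\ref{flow}) on two-dimensional tori are never mixing \cite{Ka, Koc}.

\item{$\bullet$} In dimension three the results apply to all bodies with distinct moments of inertia. For $n\ge4$, the operators (\ref{inertia}) with distinct eigenvalues of $A$ are not of the form $\omega\mapsto J\omega+\omega J$ given by a mass distribution (see \cite{FGM}).

\item{$\bullet$} We have not treated the $n$-dimensional Chaplygin sphere with twisting, which is Hamiltonized at zero vertical momentum in \cite{Jo2}. Theorem \ref{general} reduces the question of mixing for it to the twist condition and the study of its periodic tori.
\end{description}

\begin{thebibliography}{99}
\small

\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov, A.~I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

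\bibitem{BK} R.~F. Bikbaev, S.~B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, Lett. Math. Phys. {\bf 28} (1993) 115--122.

\bibitem{BKM} A.~V. Borisov, A.~A. Kilin, I.~S. Mamaev, Generalized Chaplygin's transformation and explicit integration of a system with a spherical support, Regul. Chaotic Dyn. {\bf 17} (2012) 170--190.

\bibitem{BM1} A.~V. Borisov, I.~S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, Math. Notes {\bf 70} (2001) 720--723.

\bibitem{BM2} A.~V. Borisov, I.~S. Mamaev, Obstacle to the reduction of nonholonomic systems to the Hamiltonian form, Dokl. Phys. {\bf 47} (2002) 892--894.

\bibitem{Ch} S.~A. Chaplygin, On a ball's rolling on a horizontal plane, Mat. Sbornik {\bf 24} (1903) 139--168. English transl.: Regul. Chaotic Dyn. {\bf 7} (2002) 131--148.

\bibitem{Du} J.~J. Duistermaat, Chaplygin's sphere, arXiv:math/0409019.

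\bibitem{FGM} F. Fass\`o, L.~C. Garc\'ia-Naranjo, J. Montaldi, Integrability and dynamics of the $n$-dimensional symmetric Veselova top, J. Nonlinear Sci. {\bf 29} (2019) 1205--1246, arXiv:1804.09090.

\bibitem{Fa1} B. Fayad, Weak mixing for reparameterized linear flows on the torus, Ergodic Theory Dynam. Systems {\bf 22} (2002) 187--201.

\bibitem{Fa2} B. Fayad, Analytic mixing reparametrizations of irrational flows, Ergodic Theory Dynam. Systems {\bf 22} (2002) 437--468.

\bibitem{FK} B. Fayad, A. Katok, Constructions in elliptic dynamics, Ergodic Theory Dynam. Systems {\bf 24} (2004) 1477--1520.

\bibitem{FKW} B. Fayad, A. Katok, A. Windsor, Mixed spectrum reparameterizations of linear flows on $\T^2$, Mosc. Math. J. {\bf 1} (2001) 521--537.

\bibitem{Fe} Yu.~N. Fedorov, On the motion of a rigid body in a spherical support, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1988), no.~5, 91--93 (Russian).

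\bibitem{FeJo} Yu.~N. Fedorov, B. Jovanovi\'c, Nonholonomic LR systems as generalized Chaplygin systems with an invariant measure and flows on homogeneous spaces, J. Nonlinear Sci. {\bf 14} (2004) 341--381.

\bibitem{FU} G. Forni, C. Ulcigrai, Time-changes of horocycle flows, J. Mod. Dyn. {\bf 6} (2012) 251--273.

\bibitem{Jo} B. Jovanovi\'c, LR and L+R systems, J. Phys. A {\bf 42} (2009) 225202, arXiv:0902.1656.

\bibitem{Jo2} B. Jovanovi\'c, Hamiltonization and integrability of the Chaplygin sphere in $\R^n$, J. Nonlinear Sci. {\bf 20} (2010) 569--593, arXiv:0902.4397.

\bibitem{Ka} A.~B. Katok, Spectral properties of dynamical systems with an integral invariant on the torus, Funct. Anal. Appl. {\bf 1} (1967) 296--305.

\bibitem{Kh} A. Khintchine, \"Uber eine Klasse linearer diophantischer Approximationen, Rend. Circ. Mat. Palermo {\bf 50} (1926) 170--195.

\bibitem{Koc} A.~V. Kochergin, The absence of mixing in special flows over a rotation of the circle and in flows on a two-dimensional torus, Dokl. Akad. Nauk SSSR {\bf 205} (1972) 515--518 (Russian).

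\bibitem{Kol} A.~N. Kolmogorov, On dynamical systems with an integral invariant on the torus, Dokl. Akad. Nauk SSSR {\bf 93} (1953) 763--766 (Russian).

\bibitem{Koz} V.~V. Kozlov, On the integration theory of equations of nonholonomic mechanics, Adv. in Mech. {\bf 8} (1985), no.~3, 85--107. English transl.: Regul. Chaotic Dyn. {\bf 7} (2002) 161--176, arXiv:nlin/0503027.

\bibitem{Mu} D. Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Po} H. Poincar\'e, {\it Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol.~I, Gauthier-Villars, 1892.

\bibitem{Sh} M.~D. Shklover, On classical dynamical systems on the torus with continuous spectrum, Izv. Vyssh. Uchebn. Zaved. Mat. (1967), no.~10, 113--124 (Russian).

\bibitem{VeVe} A.~P. Veselov, L.~E. Veselova, Integrable nonholonomic systems on Lie groups, Math. Notes {\bf 44} (1988) 810--819.

\bibitem{Yo} J.-C. Yoccoz, Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle, Ast\'erisque {\bf 231} (1995) 89--242.

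\end{thebibliography}

\end{document}
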